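\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\alg}{\textsc{Snapshot}}
\newcommand{\draw}{\textsc{Draw}}
\newcommand{\blits}{\textsc{Blits}}
\newcommand{\sieve}{\textsc{Sieve}}
\newcommand{\INPUT}{\item[{\bf Input:}]}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\OPT}{\texttt{OPT}}
\renewcommand{\O}{\mathcal{O}}

\title{Non-monotone Submodular Maximization\\ in Few Rounds: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the number of adaptive rounds needed to maximize a non-negative submodular
function under a cardinality constraint. The main theorem of Balkanski, Breuer, and Singer
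gives an approximation arbitrarily close to $1/(2e)$ in $\O(\log^2 n)$ rounds on a ground
set of $n$ elements. We give a short, self-contained proof of a stronger guarantee: a
$1/e-\epsilon$ approximation in $\O(\epsilon^{-2}\log n)$ rounds. The algorithm runs random
greedy on outdated marginal contributions and updates them only when one of
$\O(1/\epsilon)$ level sets has shrunk noticeably. The analysis consists of three elementary
lemmas. It involves no continuous relaxation, no estimation of expectations, and no
concentration bounds.
\end{abstract}

\section{Introduction}

Cuts, diversity measures, and many summarization objectives are submodular but not monotone.
For maximizing such a function over sets of at most $k$ elements, the \emph{random greedy}
algorithm of Buchbinder et al.~\cite{BFNS14} is hard to beat for simplicity. It repeats $k$
times the step of adding a random element among the $k$ with the largest marginal
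contributions, and it obtains a $1/e$ approximation. Its drawback is that each step waits for
the previous one, so its \emph{adaptivity}, the number of sequential rounds of queries, is $k$.

Balkanski and Singer~\cite{BS18} initiated the study of adaptivity for submodular
maximization and showed that a constant approximation requires
$\Omega(\log n/\log\log n)$ rounds. For non-monotone functions, the main theorem of
Balkanski, Breuer, and Singer~\cite{BBS18} gives, for every constant $\epsilon>0$, a
$(1-\epsilon)/(2e)$ approximation in expectation in $\O(\log^2 n)$ rounds. Smaller constants
are achieved in $\O(\log n)$ rounds in~\cite{FMZ19,AFL21}.

Several later results imply the guarantee of~\cite{BBS18}, each with substantial machinery.
Ene, Nguyen, and Vladu~\cite{ENV19} obtain $1/e-\epsilon$ in $\O(\log^2 n)$ rounds, and Ene
and Nguyen~\cite{EN20} reduce the number of rounds to
$\O(\epsilon^{-3}\log(1/\epsilon)\log n)$. These algorithms are continuous, so for set
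functions they also need gradient estimates and rounding. Among combinatorial algorithms, Chen
and Kuhnle~\cite{CK24} obtain $0.193-\epsilon$ in $\O(\log n\log k)$ rounds by combining two
greedy passes, a threshold subroutine analyzed with concentration bounds, and a parallel
algorithm for unconstrained maximization. Cui et al.~\cite{CHT23} obtain $1/4-\epsilon$ in
$\O(\log^2 n)$ rounds with randomly accepted batches and descending thresholds. Chen, Chen,
and Kuhnle~\cite{CCK25} obtain $1/e-\epsilon$ in $\O(\epsilon^{-5}\log n\log k)$ rounds by
interlacing $\Theta(1/\epsilon)$ solutions that grow in synchronized batches.
\begin{center}
\emph{Can random greedy itself be run in few rounds, with its short analysis intact?}
\end{center}

\paragraph{Main result.}
We show that it can. The \alg\ algorithm obtains a $1/e-\epsilon$ approximation in
expectation, and every execution takes $\O(\epsilon^{-2}\log n)$ rounds of value queries
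(Theorem~\ref{thm:main}). The choice $\epsilon=1/(2e)$ already gives the guarantee
of~\cite{BBS18}, with $\O(\log n)$ rounds in place of $\O(\log^2 n)$. The proof relies on no
external result. We do not optimize the number of queries, which is $\tilde{\O}(nk)$ for
constant $\epsilon$; the algorithms of~\cite{CK24,CCK25} need only $\tilde{\O}(n)$.

The theorem in~\cite{BBS18} attaches its guarantee to a particular algorithm, \blits, whereas
we prove it for a different one. Some change of algorithm is necessary: as printed in the
July 2018 arXiv version, \blits\ returns a set of value zero on a simple instance
(Appendix~\ref{sec:example}).

\paragraph{Technical overview.}
We round marginal contributions to $\O(1/\epsilon)$ levels and draw from the top $k$
elements, breaking ties at random. The levels are measured at an earlier solution, the
\emph{snapshot}. We replace the snapshot when some level set has lost an $\Omega(\epsilon)$
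fraction of its elements. Until then, a draw is almost as good as a step of random greedy.
Level sets only shrink, so the snapshot is replaced $\O(\epsilon^{-2}\log n)$ times. Finally,
all draws made from one snapshot have the same distribution, so they can be generated in
advance and evaluated in a single round.

Most of the ingredients are known. Lemma~\ref{lem:meta} is the analysis of random
greedy~\cite{BFNS14} with an error term. Rounded and lazily updated marginal contributions are
used to speed up sequential variants of random greedy in~\cite{BFS17,HLVZ23}. Generating a
random sequence in advance and cutting it where a candidate set has shrunk is the
\emph{adaptive sequencing} technique of Balkanski, Rubinstein, and Singer~\cite{BRS19}, who
also remark that it can recover the result of~\cite{BBS18}. Keeping harmful elements in a
working set while leaving them out of the output is done in~\cite{EN20,CK24}. To our
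knowledge, what is new is to monitor all the level sets at once while sampling from the
random greedy distribution. This removes the loop over thresholds and reduces the whole
approximation analysis to a statement about a single draw (Lemma~\ref{lem:draw}).

\paragraph{Paper organization.}
Section~\ref{sec:algorithm} gives the algorithm and reduces its approximation to two
properties of a draw. Section~\ref{sec:draw} establishes these properties, counts the rounds,
and concludes with the main theorem.

\paragraph{Preliminaries.}
Let $f:2^N\to\mathbb{R}_{\ge0}$ be submodular, that is,
$f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq N$. Let $n=|N|\ge2$ and
$1\le k\le n$. Fix a set $O$ that maximizes $f$ among sets of size at most $k$, and let
$\OPT=f(O)$. We write $f_S(T)=f(S\cup T)-f(S)$, identify an element with its singleton, and
put $x^+=\max\{x,0\}$ and $f^+_S(a)=(f_S(a))^+$. Note that $f_S(a)=0$ for $a\in S$.
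Submodularity and non-negativity give, for all $S,T\subseteq N$, $Z\subseteq S$, and $a\in N$,
\begin{equation}\label{eq:basic}
f^+_S(a)\le f^+_Z(a),\qquad\quad
f_S(T)\le\sum_{b\in T}f_S(b),\qquad\quad
f_S(T)\le f(T).
\end{equation}

\paragraph{Adaptivity.}
An algorithm is \emph{$r$-adaptive} if it queries values of $f$ in at most $r$ rounds of
polynomially many queries each, where the sets queried in a round depend only on its random
choices and on the answers from earlier rounds.

\section{The \alg\ Algorithm}
\label{sec:algorithm}

We describe \alg\ as a sequential process, which Section~\ref{sec:rounds} simulates exactly in
few rounds. It maintains the set $S$ of all elements drawn so far, the subset $A\subseteq S$
of those that had a positive contribution when drawn, and a snapshot $Z\subseteq S$. An
element may be drawn more than once. The \draw\ subroutine and the notion of a \emph{fresh}
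snapshot depend on two parameters $V$ and $L$. They are defined in Section~\ref{sec:draw} and
play no role until then.

\begin{algorithm}[H]
\caption{\alg$(V,L)$}
\begin{algorithmic}
\INPUT guess $V>0$ for $\OPT$, integer number of levels $L\ge2$
\STATE $S\leftarrow\emptyset$, \ $A\leftarrow\emptyset$, \ $Z\leftarrow\emptyset$
\FOR{$i=1$ to $k$}
  \STATE \textbf{if} $Z$ is not fresh for $S$ \textbf{then} $Z\leftarrow S$
  \STATE $a_i\leftarrow\draw(Z)$
  \STATE \textbf{if} $f_S(a_i)>0$ \textbf{then} $A\leftarrow A\cup a_i$
  \STATE $S\leftarrow S\cup a_i$
\ENDFOR
\RETURN $A$
\end{algorithmic}
\end{algorithm}

Let $S_i$ and $A_i$ be the sets after $i$ iterations. The output is feasible because
$|A_k|\le k$. Its value is large provided that no element is drawn too often and each draw
gains about as much as an average element of $O$.

\begin{lemma}\label{lem:meta}
Let $\eta\ge0$. Suppose that for every $i\le k$, conditioned on any outcome of
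$a_1,\dots,a_{i-1}$,
\[
\Pr[a_i=a]\le\frac1k\ \text{ for all }a\in N
\qquad\text{and}\qquad
\E\big[f^+_{S_{i-1}}(a_i)\big]\ge\frac{f_{S_{i-1}}(O)-\eta}{k}.
\]
Then $\E[f(A_k)]\ge\OPT/e-\eta$.
\end{lemma}

\begin{proof}
Let $q=1-1/k$, with the convention $q^0=1$. Condition on $a_1,\dots,a_{i-1}$, and let
$T=S_{i-1}\cup O$ and $D=\{a\in N:f_T(a)<0\}$. By the first hypothesis, \eqref{eq:basic}, and
non-negativity,
\[
\E[f_T(a_i)]\ \ge\ \frac1k\sum_{a\in D}f_T(a)\ \ge\ \frac{f_T(D)}{k}\ \ge\ -\frac{f(T)}{k}.
\]
Removing the conditioning and using induction, we get $\E[f(S_i\cup O)]\ge q^i\,\OPT$.

Next, since $A_{i-1}\subseteq S_{i-1}$ and $a_i$ joins $A$ exactly when $f_{S_{i-1}}(a_i)>0$,
\[
f(A_i)-f(A_{i-1})\ \ge\ f^+_{S_{i-1}}(a_i)\ \ge\ f(S_i)-f(S_{i-1}).
\]
In particular $f(A_i)\ge f(S_i)$ for all $i$. With $v_i=\E[f(A_i)]$, the second hypothesis now
gives
\[
v_i\ \ge\ v_{i-1}+\frac{\E[f(S_{i-1}\cup O)]-\E[f(S_{i-1})]-\eta}{k}
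\ \ge\ q\,v_{i-1}+\frac{q^{i-1}\OPT-\eta}{k}.
\]
As $v_0\ge0$, we conclude that
$v_k\ge\frac1k\sum_{i=1}^k q^{k-i}(q^{i-1}\OPT-\eta)\ge q^{k-1}\OPT-\eta\ge\OPT/e-\eta$.
\end{proof}

\section{The \draw\ Subroutine}
\label{sec:draw}

Let $\delta=1/L$. The \emph{level sets} of a set $S$ are
\[
X_j(S)=\big\{a\in N: f^+_S(a)\ge j\delta V/k\big\}\quad\text{for }j=0,\dots,L,
\qquad X_{L+1}(S)=\emptyset.
\]
They are nested, and $X_0(S)=N$. By~\eqref{eq:basic}, $X_j(S)\subseteq X_j(Z)$ whenever
$Z\subseteq S$. A set $Z\subseteq S$ is \emph{fresh for $S$} if
\[
|X_j(S)|\ge(1-\delta)\,|X_j(Z)|\qquad\text{for all }j.
\]
Every set is fresh for itself, so each call to \draw\ in \alg\ uses a fresh snapshot. The
subroutine picks one of the $k$ elements that have the highest levels at $Z$, with ties broken
at random.

\begin{algorithm}[H]
\caption{\draw$(Z)$}
\begin{algorithmic}
\INPUT snapshot $Z$
\STATE $j\leftarrow$ the largest index with $|X_j(Z)|\ge k$
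\STATE $X\leftarrow X_j(Z)$, \ $H\leftarrow X_{j+1}(Z)$
\STATE with probability $|H|/k$, \textbf{return} a uniformly random element of $H$
\STATE otherwise, \textbf{return} a uniformly random element of $X\setminus H$
\end{algorithmic}
\end{algorithm}

The index $j$ exists because $n\ge k$, and it satisfies $|H|<k\le|X|$. Each element of $H$ is
returned with probability $1/k$, and each element of $X\setminus H$ with probability
\begin{equation}\label{eq:prob}
\frac{1-|H|/k}{|X|-|H|}\ \le\ \frac{1-|H|/|X|}{|X|-|H|}\ =\ \frac1{|X|}\ \le\ \frac1k.
\end{equation}
Thus the first hypothesis of Lemma~\ref{lem:meta} holds.

\subsection{The approximation}

The next lemma gives the second hypothesis, with $\eta=3\delta V$.

\begin{lemma}\label{lem:draw}
If $V\ge\OPT$ and $Z$ is fresh for $S$, then the element $a$ returned by $\draw(Z)$ satisfies
\[
\E\big[f^+_S(a)\big]\ \ge\ \frac{f_S(O)-3\delta V}{k}.
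\]
\end{lemma}

\begin{proof}
Let $j,X,H$ be as in $\draw(Z)$. Write $w=f^+_S$ and $\tau=j\delta V/k$, so that $k\tau\le V$.
We compare both sides with
\[
B=k\tau+\sum_{b\in H}\big(w(b)-\tau\big)^+.
\]

\emph{The draw gains at least $(B-2\delta V)/k$.} By freshness, at most $\delta|H|$ elements of
$H$ lie outside $X_{j+1}(S)$, and each is drawn with probability $1/k$. Likewise, at most
$\delta|X|$ elements of $X\setminus H$ lie outside $X_j(S)$, and by~\eqref{eq:prob} each is
drawn with probability at most $1/|X|$. All other elements of $X$ have $w\ge\tau$. Hence
$\Pr[w(a)<\tau]\le2\delta$. Since $w=\min\{w,\tau\}+(w-\tau)^+$ and both terms are
non-negative,
\[
k\,\E[w(a)]\ \ge\ (1-2\delta)\,k\tau+\sum_{b\in H}\big(w(b)-\tau\big)^+\ \ge\ B-2\delta V.
\]

\emph{The set $O$ gains at most $B+\delta V$.} If $j=L$, then
$f_S(O)\le f(O)\le V=k\tau\le B$ by~\eqref{eq:basic}. If $j<L$, then every $b\notin H$ has
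$w(b)\le f^+_Z(b)<\tau+\delta V/k$, and every $b\in H$ has $w(b)\le\tau+(w(b)-\tau)^+$. Summing
over the at most $k$ elements of $O$ gives $f_S(O)\le\sum_{b\in O}w(b)\le B+\delta V$.
\end{proof}

\subsection{The adaptivity of \alg\ is $\O(\log n)$}
\label{sec:rounds}

\begin{lemma}\label{lem:rounds}
\alg$(V,L)$ can be implemented so that every execution takes $\O(L^2\log n)$ rounds of
$\O(nk)$ queries each.
\end{lemma}

\begin{proof}
Charge each replacement of the snapshot to an index $j\in\{1,\dots,L\}$ at which freshness
failed. The number $|X_j(Z)|$ is at most $n$ and never increases. At a replacement charged to
$j$, it is at least $1$ beforehand and is multiplied by less than $1-\delta$. So if $t\ge1$
replacements are charged to $j$, then $1\le n(1-\delta)^{t-1}$, which gives $t\le1+L\ln n$.
There are therefore at most $1+L(1+L\ln n)$ snapshots in total.

One initial round finds the level sets of $\emptyset$. After that, one round per snapshot
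suffices. When a snapshot $Z$ comes into use, we have $S=Z$ and we know the level sets of $Z$.
Generate $k$ independent outputs $b_1,\dots,b_k$ of $\draw(Z)$, which needs no queries. In one
round, query $f(T)$ and $f(T\cup a)$ for all $a\in N$ and all sets
$T=Z\cup\{b_1,\dots,b_s\}$ with $0\le s\le k$. Then run the loop with $b_1,b_2,\dots$ as its
draws until it ends or replaces $Z$, and discard the unused draws. The answers determine every
test made along the way, as well as the level sets of the next snapshot. Whether $b_s$ is used
depends only on the draws before it, so the execution has exactly the same distribution as the
sequential one.
\end{proof}

\subsection{Main result for \alg}

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$, there is an $\O(\epsilon^{-2}\log n)$-adaptive algorithm that,
given a non-negative submodular function $f$ and a bound $k$, returns a set $A$ with $|A|\le k$
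and
\[
\E[f(A)]\ \ge\ \Big(\frac1e-\epsilon\Big)\OPT.
\]
In particular, a $1/(2e)$ approximation is obtained in $\O(\log n)$ adaptive rounds.
\end{theorem}

\begin{proof}
In one round, compute $m=\max_{|T|\le1}f(T)$. By~\eqref{eq:basic}, $m\le\OPT\le km$. If $m=0$,
return $\emptyset$. Otherwise let $L=\lceil6/\epsilon\rceil$, run \alg$(V,L)$ in parallel for
$V=2^\ell m$ with $\ell=0,\dots,\lceil\log_2k\rceil$, and use one more round to return the best
output. Lemma~\ref{lem:rounds} bounds the adaptivity. One of the guesses satisfies
$\OPT\le V\le2\,\OPT$. For this guess, \eqref{eq:prob} and Lemma~\ref{lem:draw} give the
hypotheses of Lemma~\ref{lem:meta} with $\eta=3V/L\le\epsilon\,\OPT$. That run therefore has
expected value at least $(1/e-\epsilon)\OPT$, and so does the best one.
\end{proof}

\appendix

\section{Additional Discussion of \blits}
\label{sec:example}

This appendix is not used in the proof. It explains why the guarantee cannot be proved for the
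pseudocode in the July 2018 arXiv version of~\cite{BBS18}.

\blits\ extends its solution $S$ by the output of a subroutine \sieve, and does so
$r=\O(\log n)$ times. \sieve\ starts from $X=N$ and uses a target $t$, which is positive
whenever $f(S)=0<\OPT$. While $|X|>k$, it computes
$\Delta(a)=\E[f_{S\cup(R\setminus a)}(a)]$, where $R$ is a uniformly random subset of $X$ of
size $k/r$, and sets $X^+=\{a\in X:\Delta(a)\ge0\}$. If $\E[f_S(R\cap X^+)]\ge t/r$, it returns
$R\cap X^+$. Otherwise it deletes from $X$ every $a$ with $\Delta(a)<(1+\epsilon/4)t/k$. Once
$|X|\le k$, it pads $X$ with dummy elements, which never affect $f$, and returns a subset
of~$X$.

Take $n$ large enough that $k=2r$ is less than $n$, and let
\[
f(\emptyset)=0,\qquad f(T)=1-|T|/n\quad\text{for }T\ne\emptyset.
\]
A new element contributes $1-1/n$ to the empty set and $-1/n$ to any other set. So $f$ is
non-negative and submodular, and $\OPT=1-1/n$. Suppose that $S$ contains only dummy elements,
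as it does at the start. Since $|R|=2$, the set $R\setminus a$ is never empty, and
$\Delta(a)=-1/n$ for all $a\in N$. Hence $X^+=\emptyset$, the test fails, all of $N$ is
deleted, and only dummy elements are returned. By induction, the final solution has value $0$.

The step of the analysis that fails is in Section~3.1.1 of~\cite{BBS18}. There, a failed test
is used to bound $\E[f_S(R)]$, although it bounds only $\E[f_S(R\cap X^+)]$. In the example
these two quantities are $1-2/n$ and $0$. The example does not rule out a repaired version of
\blits, and the approximation and adaptivity claimed in~\cite{BBS18} are achievable by
Theorem~\ref{thm:main}.

\end{document}
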